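# A short classification of Heegaard surfaces for certain graphs in compressionbodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be a graph with at least one edge in a compressionbody $M$, and suppose that the exterior of $T$ is a product between $\partial_+M$ and $\partial_-M\cup T$. Taylor and Tomova proved that, for any bridge surface $H$ for $T$, at least one of the following holds:

- $H$ is stabilized, boundary stabilized, or perturbed;
- some path in $T$ is removable;
- $M$ is a ball or a product, and $H$ is parallel to $\partial_+M$ in the exterior of $T$.

We give a short proof. We show that an unstabilized $H$ is isotopic to one explicit surface, and we read the alternatives off that surface. The only theorem about Heegaard splittings that we quote is Waldhausen's theorem for $S^3$.

## 1. Introduction

When a bridge surface is untelescoped, one has to deal with thin surfaces that are boundary parallel in the exterior of the link or graph. Hayashi and Shimokawa proved the classification theorems needed for 1–manifolds in [HS1, HS2] and applied them in [HS3]. Taylor and Tomova [TT1] proved the corresponding theorem for graphs and applied it in [TT2, TT3].

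As far as we know, the proof in [TT1] is the only one available. It builds a 2–complex containing the graph and analyzes the ways in which edges of a spine can lie in each kind of 2–cell. It calls on [HS1], [HS2] and Frohman's trick, and it ends with an induction over cut discs. Each alternative of the theorem has to be carried through each reduction.

We remove the graph at the outset. What remains is a product $F\times I$ and a splitting surface whose boundary lies in $F\times\{0\}$. The argument then has three steps.

1. In any handlebody, the spine of one side of an unstabilized splitting surface can be slid into a given system of discs (Proposition 5.1). The proof is an induction in which one outermost arc splits one disc in two.
2. In $F\times I$, using vertical discs, it follows that the spine can be made vertical (Theorem 3.2).
3. This describes $H$ completely, and the discs required by the theorem can be written down (Section 7).

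Several of the tools are borrowed. Splitting surfaces are Goda's Heegaard splittings of sutured manifolds [G]. Lemma 4.4 adapts the edge-slide proof of Haken's lemma given by Scharlemann and Thompson [ST], who credit Johannson. Sliding an edge of a spine onto a cutting surface, and adding an auxiliary vertical arc in bridge position, are both ideas from [HS1, HS2, TT1]. The surgery in Proposition 5.1 is the familiar wave move, which goes back to Whitehead [Wh]. That proposition is also in the spirit of Johannson's work on Heegaard graphs in relative handlebodies [J], and we claim no priority for it.

The simplification comes from two choices. We drill out each edge as soon as it reaches a disc, so configurations of edges never have to be analyzed. We also determine $H$ up to isotopy before considering the alternatives, so they never have to be carried through an induction.

The definitions in [TT1] need interpretation in three places, which are listed in Remark 2.2. In particular, the narrowest reading of "boundary stabilized" would make the theorem false, as the appendix shows.

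## 2. Definitions

All manifolds are compact, orientable and PL. We write $I=[0,1]$, and we write $\eta(X)$ and $\mathring\eta(X)$ for a closed and an open regular neighborhood of $X$.

### 2.1. Graphs in compressionbodies

A **compressionbody** $C$ is a handlebody or a connected manifold made by attaching 1–handles to $\partial_-C\times I$ along $\partial_-C\times\{1\}$, where $\partial_-C$ is a closed surface. We put $\partial_+C=\partial C-\partial_-C$. A graph is **properly embedded** if it meets the boundary exactly in its valence one vertices. A **pod** is a cone on three or more points.

Following [TT1], a graph in $C$ is **trivially embedded** if discs missing it cut $C$ into $\partial_-C\times I$ or a ball, in which its components are simultaneously of the following kinds:

- a **vertical edge** $\{\text{point}\}\times I$;
- a **bridge edge**, which is an arc parallel into $\partial_+C$;
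- a **bridge pod**, which is a pod lying in a disc (its **pod disc**) with boundary on $\partial_+C$;
- a **vertical pod**, which has one edge running vertically to $\partial_-C$ and all its other edges in a pod disc.

The edges of a pod that end on $\partial_+C$ are its **legs**. A **bridge disc** is a disc, with interior missing the graph, bounded by an arc in $\partial_+C$ together with either a bridge edge or two legs of one pod.

Let $T$ be a properly embedded graph in $M$ with at least one edge. Let $H$ be a closed connected surface, transverse to $T$, that divides $M$ into $C_1$ and $C_2$, and put $T_i=T\cap C_i$. Then $H$ is a **Heegaard surface for $(M,T)$** if each $C_i$ is a compressionbody with $\partial_+C_i=H$ in which $T_i$ is trivially embedded.

We call $H$ a **weak Heegaard surface** if each $C_i$ is obtained from a regular neighborhood of $(\partial M\cup T)\cap C_i$ by attaching 1–handles to its frontier. Each $C_i$ is then still a compressionbody, but edges of $T$ may lie in its spine, as they may in [TT2, TT3].

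**Lemma 2.1.** *$H$ is a Heegaard surface for $(M,T)$ if and only if it is a weak Heegaard surface and every component of each $T_i$ is an arc or a pod with at most one end on $\partial M$.*

*Proof.* Suppose that the components of $T_i$ are as stated. Then each component of a regular neighborhood of $(\partial M\cup T)\cap C_i$ is either a ball containing one bridge edge or bridge pod, or a product containing vertical edges and vertical pods. Joining such pieces by 1–handles gives a trivially embedded graph.

Conversely, suppose that $T_i$ is trivially embedded. Cut $C_i$ along the discs in the definition, and also cut off a neighborhood of the defining disc of each bridge edge and bridge pod. This leaves pieces of the kinds just described and at most one empty ball. The empty ball can be absorbed along a 1–handle. ∎

### 2.2. Stabilization, perturbation, and removable paths

A **compressing disc** for $H$ is a properly embedded disc in some $C_i-T$ whose boundary lies in $H$ and bounds no disc in $H-T$. The surface $H$ is **stabilized** if it has compressing discs on opposite sides whose boundaries cross exactly once.

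Two bridge discs on opposite sides form a **cancelling pair** if their arcs in $H$ have disjoint interiors and share an endpoint. If some cancelling pair shares exactly one endpoint, $H$ is **perturbed**.

Let $H_0$ be a weak Heegaard surface and let $G$ be a component of $\partial M$. Tube $H_0$ to a parallel copy of $G$ along a vertical arc, missing $T$, in the compressionbody that contains $G$. A surface obtained in this way is **boundary stabilized along $G$**. Equivalently, it is the amalgamation of $H_0$ with the splitting of a collar of $G$ given by two copies of $G$ and a vertical tube.

A **complete collection** of bridge discs contains one disc for each bridge edge of $T_1$ and $T_2$. For each pod with $n$ legs, it contains $n-1$ discs joining consecutive legs in some linear order. Discs on the same side of $H$ may meet only in $T$.

Let $\zeta$ be a union of edges of $T$ that is a circle or an arc with both ends on $\partial M$, and suppose that $|\zeta\cap H|=2$. Then $\zeta$ is a **removable path** if there are a complete collection $\Delta$, a disc $D\in\Delta$ with $D\cap T\subset\zeta$, and a compressing disc $E$ on the other side of $H$ from $D$, such that:

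- $D-T$ misses the other discs of $\Delta$;
- $E$ meets $D$ in one point and misses the other discs of $\Delta$;
- if $\zeta$ is a circle, then $\Delta$ contains a disc for the other half of $\zeta$, and this disc forms a cancelling pair with $D$.

**Remark 2.2.** We compare these definitions with the wording of [TT1].

(a) The term "complete collection of bridge discs" is not defined there. One should not ask $E$ to miss a further disc that completes a pod disc containing $D$. If it did, $E$ and a push-off of the pod disc would show that $H$ is stabilized.

(b) When $\zeta$ is a circle, [TT1] writes $|E\cap T|=1$, while its proofs use both discs that miss $T$ and discs that meet $T$ once. We produce both kinds; see Remark 7.1.

(c) The construction of boundary stabilization in [TT1] starts from a Heegaard surface for $(M,T)$. In the main theorem, however, $H_0$ must sometimes be allowed to be weak, by the example in the appendix. Theorem 3.1 says exactly when the surface $H_0$ that we find is only weak.

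### 2.3. Splitting surfaces and tunnel graphs

A 3–manifold $W$ is **built on** a subsurface $A\subset\partial W$ if it is obtained from a collar $A\times I$, with $A=A\times\{0\}$, by attaching 1–handles to $A\times\{1\}$.

Let $V$ be a connected 3–manifold. Write $\partial V=R_1\cup R_2$, where $R_1$ and $R_2$ are subsurfaces meeting along their common boundary. We always assume that $R_1$ is nonempty and has no closed component. A **splitting surface** for $(V,R_1)$ is a connected surface $\Sigma$ with $\partial\Sigma=\partial R_1$ that divides $V$ into manifolds $W_1$ and $W_2$ built on $R_1$ and $R_2$. It is **stabilized** if there are discs in $W_1$ and $W_2$ whose boundaries lie in $\Sigma$ and cross exactly once.

A **tunnel graph** for $(V,R_1)$ is a finite graph $Q\subset V$, possibly empty, such that:

- $Q$ meets $\partial V$ only in valence one vertices in the interior of $R_2$, called its **feet**;
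- $W(Q)=V-\mathring\eta(Q)$ is built on $R_1$.

The manifold $W(Q)$ is a handlebody. Since it is connected and built on $R_1$, the surface $\partial W(Q)-R_1$ is connected. Hence *$R_2\cup Q$ is connected*.

Given a splitting surface, extend the cores of the 1–handles of $W_2$ through the collar to $R_2$. The result is a tunnel graph $Q$ with $W_2=\eta(R_2\cup Q)$.

We allow three kinds of **moves** on a tunnel graph, and we ignore vertices of valence two.

- *Isotopy*, with the feet staying in $R_2$.
- *Pruning*: delete an edge that has a free end in the interior of $V$.
- *Sliding*: take an arc $e$ in the interior of an edge and regard it as properly embedded in $W(Q-e)$. Isotope it properly there, keeping its ends off $R_1$. Then extend radially to $Q-e$ any end that lies on $\eta(Q-e)$.

Moves take tunnel graphs to tunnel graphs, and they change $\eta(R_2\cup Q)$ by an isotopy fixed on $\partial V$.

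A **reducing ball** is a ball in the interior of $V$ that contains a cycle of $Q$ and whose boundary meets $Q$ transversally in one point. We call $Q$ **irreducible** if no graph to which it can be moved has a reducing ball.

Suppose that a component $\alpha$ of $Q$ is a properly embedded arc, and let $V'=V-\mathring\eta(\alpha)$. Then $Q-\alpha$ is a tunnel graph for $(V',R_1)$, which we say is obtained by **drilling** $\alpha$. Any tunnel graph in $V'$ gives one in $V$: add $\alpha$, and extend radially to $\alpha$ the feet that lie on $\eta(\alpha)$. Under this correspondence, moves in $V'$ become sequences of moves in $V$. In particular, *drilling preserves irreducibility*.

## 3. The Main Result

We label the sides of $H$ so that $\partial_+M\subset C_2$. As in [TT1], the hypothesis below means that $\partial_+M-\mathring\eta(T)$ is parallel, in $M-\mathring\eta(T)$, to the rest of the boundary of $M-\mathring\eta(T)$.

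**Theorem 3.1** (Taylor–Tomova [TT1, Theorem 3.1]). *Let $T$ be a properly embedded graph, with at least one edge, in a compressionbody $M$. Suppose that $\partial_+M-\mathring\eta(T)$ is isotopic to the frontier of $\eta(\partial_-M\cup T)$. For every Heegaard surface $H$ for $(M,T)$, one of the following holds:*

1. *$H$ is stabilized.*
2. *$H$ is boundary stabilized.*
3. *$H$ is perturbed.*
4. *$T$ contains a removable path that misses $\partial_+M$.*
5. *$M$ is a ball, $T$ is a tree with one interior vertex (possibly of valence two), and $H-\mathring\eta(T)$ is parallel to $\partial M-\mathring\eta(T)$ in $M-\mathring\eta(T)$.*
6. *$M=\partial_-M\times I$, and $H-\mathring\eta(T)$ is parallel to $\partial_+M-\mathring\eta(T)$ in $M-\mathring\eta(T)$.*

*In (2), the stabilization can be taken along a component of $\partial_-M$. The surface $H_0$ being stabilized is then a Heegaard surface for $(M,T)$, unless it misses some arc of $T$ with both ends on $\partial_-M$.*

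We deduce this from a statement that does not mention $T$. Let $F$ be a connected surface, possibly closed, and let $R$ be a nonempty subsurface of its interior. Put $V=F\times I$ and $R_1=R\times\{0\}$. A **region** is a component of $\operatorname{cl}(F-R)$. It is **outer** if it meets $\partial F$, and **inner** otherwise.

Let $Z$ consist of one interior point from each inner region, and put $S=F-\mathring\eta(\partial F\cup Z)$. The **standard splitting** for $R$ is given by

$$
W_1=\big(R\times[0,\tfrac23]\big)\cup\big(S\times[\tfrac13,\tfrac23]\big),\qquad W_2=\operatorname{cl}(V-W_1). \tag{$*$}
$$

Up to isotopy, it does not depend on the choice of $Z$.

Here $W_2$ is a regular neighborhood of $R_2\cup(Z\times I)$, so it is built on $R_2$. Every component of $\operatorname{cl}(S-R)$ meets both $\partial R$ and $\partial S$, so $S$ is obtained from $R$ by attaching bands and a collar. Hence $W_1$ is obtained from $R\times[0,\frac23]$ by attaching 1–handles.

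**Theorem 3.2.** *Suppose that $\partial R\ne\varnothing$. Every unstabilized splitting surface for $(F\times I,R\times\{0\})$ is carried to the standard one by an isotopy fixed on $\partial(F\times I)$.*

## 4. Preliminary Lemmas

Throughout Sections 4 and 5, $V$ is a handlebody and $Q$ is a tunnel graph for $(V,R_1)$.

### 4.1. Reducing balls and slides

Waldhausen's theorem [W] says that every Heegaard splitting of $S^3$ of positive genus is stabilized. We use it only in the following lemma.

**Lemma 4.1.** *If $\Sigma$ is an unstabilized splitting surface with $W_2=\eta(R_2\cup Q)$, then $Q$ is irreducible.*

*Proof.* Suppose that, after some moves, there is a reducing ball $B$. The graph $Q\cap B$ is connected because $R_2\cup Q$ is connected. So $W_2\cap B$ is a handlebody of positive genus. The manifold $W_1\cap B$ is cut off from the handlebody $W_1$ by a disc, so it is also a handlebody.

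Cap off $B$ with a ball that is divided in two by a disc. This gives a Heegaard splitting of $S^3$ of positive genus. A stabilizing pair of discs for it can be isotoped off the two added half-balls, so $\Sigma$ is stabilized. ∎

**Lemma 4.2.** *Let $w$ be a meridian disc of $\eta(Q)$. Let $\epsilon\subset W(Q)$ be a disc whose boundary is the union of a properly embedded arc $\alpha$ and the arc $\delta=\epsilon\cap\partial W(Q)$. Suppose that $\delta$ misses $R_1$ and crosses $\partial w$ exactly once. Then a slide replaces a short arc $e\subset Q$ through the center of $w$ by $\alpha$.*

*Proof.* Enlarge $\epsilon$ by a radial strip in $\eta(e)$ from $\delta$ to $e$. The result is a rectangle in $W(Q-e)$. Two opposite sides are $e$ and $\alpha$, and the other two lie in $\partial W(Q-e)-R_1$. Push $e$ across the rectangle. ∎

### 4.2. Moving a tunnel graph off a system of discs

A **cutting system** for $(V,R_1)$ is a finite union $\mathcal D$ of disjoint properly embedded discs, transverse to $\partial R_1$, such that:

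- $\mathcal D$ cuts $V$ into balls;
- $\sigma=\mathcal D\cap R_1$ consists of arcs, and these cut $R_1$ into discs.

Inessential and parallel discs are allowed.

We will use the following observation twice. Suppose that a system of discs cuts a manifold into balls, and that we boundary compress one of the discs along a disc $h$ whose interior misses the system, keeping both resulting discs. Then one ball is cut along $h$, and one ball gains a thickened copy of $h$. So the new system still cuts the manifold into balls.

**Lemma 4.3.** *Let $Q$ be transverse to a cutting system $\mathcal D$, and let $W=W(Q)$. There is a finite union $\mathcal E$ of disjoint properly embedded discs in $W$, transverse to $\mathcal D$, such that:*

(i) *each disc of $\mathcal E$ meets $R_1$ in at most one arc, and that arc misses $\sigma$;*

(ii) *$\mathcal E$ cuts $W$ into balls, each containing at most one arc of $\sigma$;*

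(iii) *no component of $\mathcal E\cap\mathcal D$ cuts off from $\mathcal D\cap W$ a disc that misses $R_1$.*

*Proof.* Write $W$ as $R_1\times I$ with 1–handles attached away from $\eta(\sigma)\times\{1\}$. Take the cocores of the 1–handles and the vertical discs over the frontier of $\eta(\sigma)$ in $R_1$. This system satisfies (i) and (ii). Among all systems satisfying (i) and (ii), choose $\mathcal E$ to minimize $|\mathcal E\cap\mathcal D|$.

If (iii) fails, an innermost offending disc $h$ has interior disjoint from $\mathcal E$. If $h$ is cut off by a circle, then since $W$ is irreducible, an isotopy of $\mathcal E$ fixing its boundary removes that circle. If $h$ is cut off by an arc, boundary compress $\mathcal E$ along $h$. This does not change $\mathcal E\cap R_1$ and does not join two complementary balls, so (i) and (ii) persist. In both cases $|\mathcal E\cap\mathcal D|$ decreases, a contradiction. ∎

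By (i), every arc of $\mathcal E\cap\mathcal D$ has its ends off $R_1$, and so cuts off from its disc of $\mathcal E$ a subdisc that misses $R_1$. We call such a subdisc a **half-disc** of the arc.

**Lemma 4.4.** *An irreducible tunnel graph can be moved off any cutting system $\mathcal D$.*

*Proof.* Move $Q$ so that it is transverse to $\mathcal D$ and $|Q\cap\mathcal D|$ is least. Suppose that this number is positive, and take $\mathcal E$ from Lemma 4.3. Regard the meridian discs $\eta(Q)\cap\mathcal D$ as vertices in $\mathcal D$. Call an arc of $\mathcal E\cap\mathcal D$ a loop if both its ends lie on the same vertex.

Some vertex $w$ carries no loop. Indeed, by (iii) every loop encloses a vertex other than its own. If there are any loops, take one that encloses the fewest vertices, and let $w$ be a vertex that it encloses.

**Case 1:** No arc ends on $w$.

By (ii), $\partial w$ bounds a disc in $W(Q)$. This disc and $w$ form a sphere that meets $Q$ once, and the sphere bounds a ball $B$ in the handlebody $V$. The graph $Q\cap B$ is connected, and it has no cycle because $Q$ is irreducible. Pruning this tree back past $w$ reduces $|Q\cap\mathcal D|$, a contradiction.

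**Case 2:** Some arc ends on $w$.

Among the half-discs of arcs ending on $w$, choose one that is minimal under inclusion. It contains no other arc ending on $w$, and its own arc has just one end on $w$. Enlarge it slightly within $\mathcal E$ to a disc $\epsilon$.

The frontier $\alpha$ of $\epsilon$ in $\mathcal E$ misses $\mathcal D$. The rest of $\partial\epsilon$ misses $R_1$ and crosses $\partial w$ exactly once. By Lemma 4.2, we may replace a short arc of $Q$ through $w$ by $\alpha$. Any radial extensions of $\alpha$ lie in meridian discs disjoint from $\mathcal D$. So $|Q\cap\mathcal D|$ decreases, again a contradiction. ∎

## 5. Tunnel graphs in handlebodies

A **chord** of a cutting system $\mathcal D$ is an arc with ends in $R_2$ that is properly embedded in a disc of $\mathcal D$ meeting $R_1$.

**Proposition 5.1.** *If $Q$ is irreducible and $\mathcal D$ is a cutting system, then $Q$ can be moved to a union of disjoint chords of $\mathcal D$.*

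*Proof.* We induct, over all $V$, $R_1$, $Q$ and $\mathcal D$, on the nonnegative integer

$$
c(\mathcal D)=|\sigma|-\#\{\text{discs of }\mathcal D\text{ that meet }R_1\}.
$$

Let $B$ be one of the balls obtained by cutting $V$ along $\mathcal D$. Let $K_B\subset\partial B$ be the union of the pieces of $R_1$ and the copies of those discs of $\mathcal D$ that meet $R_1$. Call the copies of the remaining discs **scars**.

If $K_B$ is disconnected, choose a circle in $\partial B-K_B$ that misses the scars and separates $K_B$, and add to $\mathcal D$ the disc that it bounds in $B$. This changes neither $c(\mathcal D)$ nor the set of chords. After finitely many such steps, every $K_B$ is connected or empty.

Call the closures of the components of $\partial B-K_B$ the **faces** of $B$. Each face is now a disc or all of $\partial B$. Apart from the scars, which are discs in its interior, a face lies in $R_2$.

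Move $Q$ off $\mathcal D$ by Lemma 4.4. If a face contains two feet, slide one of them across the face, avoiding the scars, and up onto the edge at the other. We may thus assume that $Q$ misses $\mathcal D$ and that *each face contains at most one foot*.

Suppose that $c(\mathcal D)=0$. Then a nonempty $K_B$ is a single disc piece of $R_1$ with other discs attached to it, each along one arc. So $K_B$ is a disc, and every ball $B$ has just one face. Therefore $Q\cap B$ is empty or is a connected graph with one foot. By irreducibility it has no cycle, so $Q$ can be pruned to the empty graph.

Now suppose that $c(\mathcal D)>0$, and take $\mathcal E$ from Lemma 4.3. Some disc of $\mathcal D$ contains two arcs of $\sigma$, so by (ii) it meets $\mathcal E$. By (iii), $\mathcal E\cap\mathcal D$ consists of arcs, and each of them has arcs of $\sigma$ on both sides of it in its disc of $\mathcal D$.

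Choose a half-disc $\epsilon\subset\mathcal E$ that is minimal under inclusion. Write $\partial\epsilon=\alpha\cup\delta$, where $\alpha=\epsilon\cap\mathcal D$ lies in a disc $D$ of $\mathcal D$. Then $\epsilon$ lies in one ball $B$, and each end of $\alpha$ lies on the boundary of a face of $B$.

**Case 1:** Both ends of $\alpha$ lie on the same face.

Join them by an arc $\beta$ in that face, missing the scars. The circle $\alpha\cup\beta$ bounds a disc $h$ in $B$, which is allowed to meet $Q$. Boundary compress $D$ along $h$. This gives a cutting system $\mathcal D'$ with the same $\sigma$. Both new discs meet $R_1$, so $c(\mathcal D')=c(\mathcal D)-1$.

By induction, $Q$ can be moved to disjoint chords of $\mathcal D'$. Each new disc is a part of $D$ with a copy of $h$ attached, and the free boundary of that copy lies in $R_2$. So the chords can be isotoped, within the new discs, off the copies of $h$. They are then disjoint chords of $\mathcal D$.

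**Case 2:** The ends of $\alpha$ lie on different faces.

Let $P$ be one of these faces. The arc $\delta$ runs over the faces of $B$ and the frontier of $\eta(Q)$, and it must leave $P$. Hence $P$ contains a foot, and $P-\mathring\eta(Q)$ is an annulus.

The arc $\delta$ meets this annulus in one spanning arc and possibly some arcs with both ends on the circle around the foot. The latter arcs are boundary parallel. Push them up onto $\eta(Q)$ by an isotopy of $\epsilon$ in $B-\mathring\eta(Q)$ that fixes $\alpha$. Now $\delta$ crosses a meridian next to the foot exactly once. By Lemma 4.2, we can move $Q$ so that $\alpha$ is one of its components.

Drill $\alpha$, and let $V'=V-\mathring\eta(\alpha)$. The discs $\mathcal D'=\mathcal D\cap V'$ cut $V'$ into balls, so $V'$ is a handlebody and $\mathcal D'$ is a cutting system for $(V',R_1)$. The disc $D$ has been split into two discs that both meet $R_1$, so $c(\mathcal D')=c(\mathcal D)-1$.

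By induction, $Q-\alpha$ can be moved in $V'$ to disjoint chords of $\mathcal D'$. Isotope these within $\mathcal D'$ until their feet are off $\eta(\alpha)$. Together with $\alpha$, they are then disjoint chords of $\mathcal D$. ∎

## 6. The proof of Theorem 3.2

We return to $V=F\times I$ and $R_1=R\times\{0\}$, with $\partial R\neq\varnothing$.

### 6.1. Surfaces with boundary

Suppose that $\partial F\ne\varnothing$, so that $V$ is a handlebody. Let $O$ be the union of the outer regions. The components of $R_2$ are the inner regions, at height $0$, and the surface

$$
R_\infty=(O\times\{0\})\cup(\partial F\times I)\cup(F\times\{1\}).
$$

**Lemma 6.1.** *There is a finite union $a$ of disjoint properly embedded arcs in $F$, transverse to $\partial R$, such that $a$ cuts both $F$ and $R$ into discs and every component of $a\cap O$ has an end on $\partial F$.*

*Proof.* Take a nonempty system of arcs that cuts $F$ into discs, and isotope it to cross every circle of $\partial R$. It then cuts $R$ into discs as well. Call a component of $a\cap O$ bad if it has no end on $\partial F$.

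If there is a bad component, take a path in $O$ from it to $\partial F$. Follow the path from its last point on a bad component until it next meets $a\cup\partial F$. If it meets $a$, continue alongside that component of $a\cap O$ to $\partial F$. This gives an arc $\beta\subset O$ from a bad component to $\partial F$ whose interior misses $a$.

Cut $a$ at the initial point of $\beta$, and run both new ends alongside $\beta$ to $\partial F$. The new system still cuts $F$ into discs, meets $R$ as before, and has one less bad component. Repeat until none remain. ∎

**Lemma 6.2.** *An irreducible tunnel graph $Q$ for $(V,R_1)$ can be moved to $Z\times I$.*

*Proof.* We induct on the number of inner regions. Take $a$ from Lemma 6.1. Then $\mathcal D=a\times I$ is a cutting system, and each of its discs that meets $R_1$ meets $R_\infty$ in a single arc. By Proposition 5.1, we may assume that $Q$ consists of disjoint chords of $\mathcal D$.

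Suppose that there are no inner regions. Then every chord is parallel, within its disc, into $R_\infty$. If there were a chord, we could take an outermost one and slide one of its feet along $\partial\mathcal D$ and up onto the chord at its other foot. This would create a cycle bounding a disc, and a neighborhood of that disc would be a reducing ball. Hence $Q=\varnothing$, as required.

Now suppose that there is an inner region. Since $R_2\cup Q$ is connected, some chord $\alpha$ joins $R_\infty$ to a point $(z,0)$ of an inner region. The disc containing $\alpha$ meets $R_\infty$ in a single arc, and that arc contains $(z,1)$. So $\alpha$ is isotopic to $\{z\}\times I$ with its ends staying in $R_2$. Extend this to an isotopy of $V$ fixed on $R_1$, carrying the rest of $Q$ along.

Drill $\{z\}\times I$. The result is an irreducible tunnel graph in $(F-\mathring\eta(z))\times I$, where the region that contained $z$ has become outer. The inductive hypothesis finishes the proof. ∎

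Lemmas 4.1 and 6.2 prove Theorem 3.2 when $\partial F\neq\varnothing$.

### 6.2. Closed surfaces

Suppose that $F$ is closed, and let $\Sigma$ be an unstabilized splitting surface. Choose a disc $U$ in the interior of $R$ and a point $x$ in the interior of $U$. Put $v=\{x\}\times I$.

We first put $v$ in bridge position in the usual way. For $i=1,2$, take a thin neighborhood of the union of $R_i$ and the extended cores of the 1–handles of $W_i$. By general position, we may assume that $v$ meets each neighborhood in a single collar fiber. Between the two neighborhoods lies a product $\Sigma\times[-1,1]$, pinched along $\partial\Sigma$. Make its height function Morse on $v$. Pull each maximum above level $0$ and each minimum below level $0$, along fibers that otherwise miss $v$.

Apply the inverse of this isotopy to $\Sigma$, leaving $v$ fixed. Then each $v\cap W_i$ is trivially embedded, and consists of one vertical edge and some bridge edges.

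Let $V^\circ=V-\mathring\eta(v)$ and $W_i^\circ=W_i\cap V^\circ$. Removing a vertical edge from a collar leaves a collar. Removing a bridge edge has the effect of attaching, by one 1–handle, a collar of the annulus around that edge. So $W_i^\circ$ is built on $W_i\cap\partial V^\circ$, and $\Sigma\cap V^\circ$ is a splitting surface. It is unstabilized because $\Sigma$ is.

Bend the product structure of $V^\circ$ inside $U\times I$ so that the annulus around $v$, apart from a short piece at its upper end, becomes part of the bottom surface. Then $V^\circ=F^\circ\times I$ with $\partial F^\circ\ne\varnothing$, and $W_1\cap\partial V^\circ=R^\circ\times\{0\}$ for a subsurface $R^\circ$. The inner regions for $R^\circ$ are the regions for $R$, together with one annulus for each bridge edge of $v\cap W_2$.

By Section 6.1, an isotopy fixed on $\partial V^\circ$ makes $W_2^\circ$ standard. Extend it by the identity over $\eta(v)$, and put $\eta(v)\cap W_2$ back. This has two effects.

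- The collar of $R_\infty$ becomes a collar of $F\times\{1\}$ with a finger along the top segment of $v$.
- The collar of each new annular inner region becomes a ball in the interior of $V$, joined to the rest of $W_2$ by exactly one 1–handle.

Retract these balls along their 1–handles, and retract the finger. What remains is $\eta(R_2\cup(Z\times I))$. This completes the proof of Theorem 3.2. ∎

## 7. The proof of Theorem 3.1

Assume that $H$ is not stabilized. Choose $N=\eta(T)$ to meet $H$ in meridian discs, and let $V=M-\mathring\eta(T)$. By hypothesis $V=F\times I$, where $F$ is connected and

$$
\partial_+M\cap V=(F\times\{1\})\cup(\partial F\times I).
$$

Identify $F$ with $F\times\{0\}$, and let $R=C_1\cap\partial V\subset F$. The boundary of $R$ consists of one meridian $m_p$ for each point $p\in T\cap H$. It is nonempty, because every component of each $T_i$ meets $H$.

Put $X=\partial_-M\cup T$. The components of $R$ correspond to the components of $X\cap C_1$, and the regions correspond to the components of $X\cap C_2$. A region is outer exactly when the corresponding component reaches $\partial_+M$.

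By Lemma 2.1, $H\cap V$ is a splitting surface for $(V,R)$, and it is unstabilized. By Theorem 3.2, we may assume that the manifolds $W_i=C_i\cap V$ are given by $(*)$. There are three cases.

**Case 1:** Some component of $T_2$ is not a vertical edge.

We first construct a complete collection of bridge discs. Let $\tau$ be a component of $T_i$ that is not a vertical edge, and let $p_1,\dots,p_n$ be its ends on $H$. Inside $N$, span the legs at $p_j$ and $p_{j+1}$ by a flat strip for each $j<n$. If $\tau$ is a bridge edge, use one strip along $\tau$.

Each strip meets $F$ in an arc from $m_{p_j}$ to $m_{p_{j+1}}$, which we call a **guide arc**. Guide arcs lie in $R$ when $i=1$ and in regions when $i=2$. We may assume that the strips meet one another only in $T$ and that all guide arcs lie in $S$.

Let $P$ be a region. The guide arcs in $P$ join its boundary circles in disjoint linear chains, so they do not separate $P\cap S$. Moreover, $P\cap S$ contains a circle of $\partial S$. We can therefore choose disjoint arcs in $\operatorname{cl}(S-R)$, called **tails**, that run from $\partial R$ to $\partial S$ and miss the guide arcs in the regions. Start one tail at each end of each guide arc in $R$, and start one on each circle $m_p$ that does not yet have a tail.

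For a guide arc $t$ in a region, take the disc

$$
t\times[0,\tfrac13]\subset W_2 .
$$

For a guide arc $s\subset R$ with tails $\rho$ and $\rho'$, take the disc

$$
\big(s\times[0,\tfrac23]\big)\cup\big((\rho\cup\rho')\times[\tfrac13,\tfrac23]\big)\subset W_1 .
$$

These discs are disjoint, since they project to disjoint arcs of $F$. Adding the strips gives a complete collection $\Delta$ of bridge discs, any two of which meet only in $T$.

Now take $\tau$ in $T_2$, and write $p=p_1$ and $q=p_2$. Let $D_2\in\Delta$ be the disc in $C_2$ that joins $p$ to $q$, and let $t$ be its guide arc. No other disc of $\Delta$ in $C_2$ ends at $p$.

If some disc of $\Delta$ in $C_1$ ends at exactly one of $p$ and $q$, then $H$ is perturbed, which is conclusion (3). Otherwise one of the following holds.

- Exactly one disc $D_1\in\Delta$ in $C_1$ ends at $p$, and its other end is $q$. Then $\{D_1,D_2\}$ is a cancelling pair for the circle $\zeta=(D_1\cup D_2)\cap T$.
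- Both $p$ and $q$ are ends of vertical edges of $T_1$. These two edges and $D_2\cap T$ form an arc $\zeta$ with both ends on $\partial_-M$.

In either situation, $\zeta$ meets $H$ twice and misses $\partial_+M$, and $m_p$ carries exactly one tail $\rho$.

Let $u$ be the frontier of a thin neighborhood of $m_p\cup\rho$ in $\operatorname{cl}(S-R)$. It is an arc with both ends on $\partial S$. It crosses $t$ once and misses every tail and every other guide arc. Thus

$$
E=u\times[\tfrac13,\tfrac23]
$$

is a properly embedded disc in $C_1-T$ that meets $D_2$ in one point and misses the rest of $\Delta$. Its boundary crosses the arc $D_2\cap H$ exactly once, so it bounds no disc in $H-T$. Hence $\zeta$ is removable, which is conclusion (4).

**Case 2:** $T_2$ consists of vertical edges, and $C_2$ contains a component $G$ of $\partial_-M$.

Let $P$ be the inner region corresponding to $G$, and take its point $z\in Z$ to lie in $G$. Let $Y$ be the union of $P\times[0,\frac13]$ and the components of $N\cap C_2$ that meet $G$. Then $Y$ is a collar of $G$ in which $T\cap Y$ is vertical. Put

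$$
C_1^0=C_1\cup Y\cup\big(\eta(z)\times[\tfrac13,\tfrac23]\big),\qquad C_2^0=\operatorname{cl}(M-C_1^0),
$$

and let $H_0=C_1^0\cap C_2^0$.

The manifolds $C_i^0\cap V$ are exactly those given by $(*)$ for the subsurface $R\cup P$ and the set $Z-\{z\}$. By the discussion following $(*)$, $H_0$ is a weak Heegaard surface, and $\{z\}\times[0,\frac23]$ is a vertical arc of $C_1^0$ that misses $T$. The surface $H$ is obtained by tubing $H_0$ to the frontier of $Y$ along this arc. So $H$ is boundary stabilized along $G$, which is conclusion (2).

Suppose that $H_0$ meets every arc of $T$ with both ends on $\partial_-M$. Then the edges of $T_2$ that end on $G$ continue into distinct components of $T_1$, and each of these components is a bridge edge or a bridge pod. So every component of $T\cap C_1^0$ is an arc or a pod with at most one end on $\partial M$. The components of $T\cap C_2^0$ are among those of $T_2$. By Lemma 2.1, $H_0$ is a Heegaard surface for $(M,T)$.

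**Case 3:** $T_2$ consists of vertical edges, and $\partial_-M\subset C_1$.

Every region is now a collar of a circle of $\partial F$. So $Z=\varnothing$, the surface $R$ is connected, and neither side of $(*)$ has any 1–handles. Thus $C_2$ is a collar of $\partial_+M$ in which $T_2$ is vertical, and this gives the parallelism required in (5) and (6).

Also, $C_1$ is a regular neighborhood of the connected set $X\cap C_1$. If this set is a bridge edge or a bridge pod, then conclusion (5) holds. Otherwise it is a single closed surface, namely $\partial_-M$, with vertical edges and vertical pods attached. Then $M=\partial_-M\times I$, and conclusion (6) holds. ∎

**Remark 7.1.** When $\zeta$ is a circle in Case 1, discs meeting $T$ once are also available. The curve $\partial E$ is essential in $H$, since it crosses the circle $(D_1\cup D_2)\cap H$ once. Slide the point $E\cap D_2$ along $D_2\cap H$ to $p$. The resulting disc meets $T$, and the union of the discs of $\Delta$, only at $p$. It therefore satisfies condition (RP3) of [TT1] as printed.

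For a disc punctured in its interior, let $m\subset R$ be a parallel copy of $m_p$, and cap off $m\times[0,\frac23]$ with a meridian disc of $N$. This disc meets $T$ once, meets $D_1$ in one arc, and misses the rest of $\Delta$.

## Appendix A. An example

We show that the surface $H_0$ in conclusion (2) cannot always be a Heegaard surface for $(M,T)$.

Let $G$ and $G'$ be tori. Form $M$ by joining $G\times I$ to $G'\times I$ with one 1–handle, and let $T$ be the core of the handle, extended vertically to $G$ and $G'$. The pair $(M,T)$ satisfies the hypothesis of Theorem 3.1. Here $F$ is closed of genus two, and a meridian of $T$ divides it into two punctured tori. Let $R$ be the one on the side of $G'$.

Cap off the standard splitting surface for $R$ with a meridian disc of $\eta(T)$. By Lemma 2.1, the result is a Heegaard surface $H$ for $(M,T)$. It has genus three and meets $T$ once.

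The compressionbody $C_2$ consists of collars of $\partial_+M$ and $G$ joined by one 1–handle. Every disc in it separates, so $H$ is not stabilized. There are no bridge discs, so (3) and (4) fail. Conclusions (5) and (6) fail because $M$ is neither a ball nor a product.

So only (2) can hold. A boundary stabilization along $\partial_+M$ would start from a Heegaard surface of genus one, which is impossible because $\partial_+M$ has genus two. A boundary stabilization along $G$ or $G'$ adds one point of intersection with $T$. Hence $H_0$ must be disjoint from $T$, and it is only a weak Heegaard surface.
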